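\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sinc}{sinc}

\title{Kibble--Zurek problem for the quantum $O(N)$ model at $N=\infty$:\\
exact excitation spectrum and scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quantum $O(N)$ model at $N=\infty$ when the bare mass is swept linearly in time across
the quantum critical point, starting from the ground state. The self-consistent mode equations
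form an isomonodromic deformation, and we compute its reflection coefficient in closed form. We
deduce that, for every sweep rate, coupling and dimension, the occupation numbers converge to a
Bose--Einstein law in which the energy is replaced by the integrated density of states. For
$1<d<3$, where the critical point is not Gaussian, we also prove the Kibble--Zurek scaling
hypothesis: for slow sweeps the rescaled two-point function and effective mass converge to limits
that depend only on $d$.
\end{abstract}

\section{Introduction}
The subject of this paper is the system
\begin{equation}\label{model}
\ddot f_x+(x+R(t))f_x=0,\qquad R(t)=-vt+\int|f_x(t)|^2\,d\mu(x),\qquad
\im\big(f_x\ov{\dot f_x}\big)=\tfrac12 ,
\end{equation}
where $v>0$, $x\in[0,X]$, and $t\mapsto f(t)$ is of class $C^2$ with values in $C([0,X])$. It
governs the limit $N=\infty$ of the quantum $O(N)$ model
\[
H=\frac12\int\Big(|\vec\Pi|^2+|\nabla\vec\phi|^2+r|\vec\phi|^2+\frac{\lambda}{2N}|\vec\phi|^4\Big),
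\qquad r=-vt,
\]
in $d$ space dimensions \cite{CNGS,MSS}, and we take it as the definition of the model. Here
$x=|p|^2$, with the momentum $p$ below a cutoff, or $x=\sum_j4\sin^2(p_j/2)$ on the lattice. The
measure $\mu$ is the image of $\lambda(2\pi)^{-d}d^dp$, the function $R$ is the squared effective
mass, and $f_x(t)\ov{f_x(t')}$ is the two-point function at momentum $p$. We write
\[
W(x)=\mu([0,x]),\qquad M=W(X).
\]
The following hypothesis is in force throughout. It holds in both examples for every $d\ge1$.

\begin{assumption}\label{ass}
The measure $\mu$ is positive, is supported in $[0,X]$ and has a density $w\in L^q$ for some $q>1$.
For small $x>0$, $W(x)$ is bounded below by a power of $x$.
\end{assumption}

The system starts in its ground state. We call $f$ a \emph{vacuum solution} if
\begin{equation}\label{vac}
\sup_{x\in[0,X]}\big|\dot f_x/f_x+i\sqrt{x-vt}\,\big|\to0\qquad\text{as }t\to-\infty .
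\end{equation}
For $d>1$ the sweep crosses a quantum critical point at the time
$t_c=\frac1{2v}\int x^{-1/2}d\mu$. For $1<d<3$ this critical point is interacting, with
correlation length exponent $\nu=1/(d-1)$ and dynamical exponent $1$.

The argument of Kibble and Zurek \cite{Kib,Zur} predicts that adiabaticity is lost on the scale of
time and length $v^{-\nu/(1+\nu)}=v^{-1/d}$. Chandran, Erez, Gubser and Sondhi \cite{CEGS}
formulated such predictions as the existence of a universal scaling limit of the correlation
functions. They computed this limit for the classical dissipative $O(N)$ model at large $N$, and for
the quantum model in the Gaussian approximation. In that approximation, as in the Ising chain
\cite{Dz}, the modes evolve independently. In \eqref{model} they are all coupled, and the coupling
is the only thing that prevents exponential growth after the transition. Maraga, Smacchia and Silva
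\cite{MSS} integrated \eqref{model} numerically for sweeps of finite duration, and observed that
$|f_x|^2$ behaves like $|p|^{-d-1}$ at the end of the sweep. To our knowledge the excitation
spectrum of \eqref{model} has not been computed, and the existence of its scaling limit has not been
proved.

With one real mode, the differential equation in \eqref{model} is Painlev\'e II, whose connection
problem was solved by Its and Kapaev \cite{IK,FIKN}. The system with finitely many real modes has a
Lax pair \cite{CD}, and a version with a continuum of real modes, with other boundary conditions,
appears in \cite{ACQ}. The finite system was used as a model for the passage through a phase
transition in \cite{TSCS}. The closest results to ours are those of Sinitsyn \cite{S1,S2}, who
derived connection formulas for a fixed finite number of modes by a WKB argument. A thermal
distribution created by an integrable sweep was found, for a different bosonic model, in
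\cite{MCSS}. For constant $r$, the integrability of the $O(N)$ model at $N=\infty$ is exploited in
\cite{GSD}.

We obtain the following results.
\begin{itemize}
\item The vacuum solution exists for all times and is unique up to constant phases
(Theorem~\ref{thmEU}). For every $v>0$ the occupation numbers satisfy (Theorem~\ref{thmN})
\begin{equation}\label{main}
n_x(t):=\frac{|\dot f_x|^2+x|f_x|^2}{2\sqrt x}-\frac12\ \longrightarrow\
\frac1{e^{\pi W(x)/v}-1}\qquad\text{as }t\to+\infty .
\end{equation}
With a momentum cutoff, the exponent $\pi W/v$ equals $\lambda|p|^2/(4v)$ for $d=2$ and
$\lambda|p|^3/(6\pi v)$ for $d=3$.
\item For $1<d<3$ the Kibble--Zurek scaling limit of the two-point function and of the effective
mass exists. It does not depend on the coupling, the cutoff or the lattice, and it is characterised
by a Riemann--Hilbert problem with explicit data (Theorem~\ref{thmKZ}).
\end{itemize}

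Section~\ref{sec2} embeds the modes $f_x$ in an entire function of the spectral parameter that
solves a Lax pair. In Section~\ref{sec3} we compute the reflection coefficient and prove a vanishing
lemma. Formula \eqref{main} is proved in Section~\ref{sec4} and the scaling limit in
Section~\ref{sec5}. The vacuum solution is constructed in Appendix~\ref{app}. We write
$u^*(z)=\ov{u(\bar z)}$, and all powers and logarithms are principal.

\section{Vacuum solution and Lax pair}\label{sec2}
Let $f$ be a vacuum solution, and put
\[
K=\int|\dot f_x|^2d\mu,\qquad P_0=\int|f_x|^2d\mu=R+vt,\qquad P_1=\int x|f_x|^2d\mu,\qquad
\E=K+P_1+\tfrac12R^2 .
\]
Then $\dot\E=-vR$, so that $|\dot\E|\le v\sqrt{2\E}$. Hence $R$ is bounded on bounded intervals,
the solution extends to all $t\in\R$, and
\begin{equation}\label{crude}
\E=O(t^2),\qquad |R|+P_0=O(t)\qquad\text{as }t\to+\infty .
\end{equation}
For $z\notin[0,X]$ we introduce the entries of the Lax matrix of the Garnier system,
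\begin{equation}\label{ABC}
A=2+\int\frac{|f_x|^2d\mu}{x-z},\qquad B=\int\frac{\re(\bar f_x\dot f_x)\,d\mu}{x-z},\qquad
C=2z-vt+R+\int\frac{|\dot f_x|^2d\mu}{x-z},
\end{equation}
and we set
\[
L(z,t)=\begin{pmatrix}C&-B\\-B&A\end{pmatrix},\qquad
\mathcal A(z,t)=\begin{pmatrix}B&-A\\C&-B\end{pmatrix},\qquad g(z)=\int\frac{d\mu(x)}{x-z}.
\]
The matrix $\im L$ is positive definite for $\im z>0$. From \eqref{model} we get
\begin{equation}\label{lax}
\dot A=2B,\qquad \dot B=C-(z+R)A,\qquad \dot C=-2v-2(z+R)B .
\end{equation}
For a solution $u$ of
\begin{equation}\label{sch}
\ddot u+(z+R(t))u=0
\end{equation}
write $\mathbf u=(u,\dot u)^T$. Direct differentiation using \eqref{lax} gives two facts. First,
\begin{equation}\label{CD}
\frac{d}{dt}\big(\mathbf u^TL\,\mathbf u\big)=-2v\,u^2 .
\end{equation}
Second, if $u$ is analytic in $z$, then $2v\,\partial_zu-Bu+A\dot u$ also solves \eqref{sch}.

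\begin{lemma}\label{lemy}
Equation \eqref{sch} has a solution $y(t,z)$, entire in $z$, with the following properties.
\begin{enumerate}
\item For real $z$ we have $\im(y\ov{\dot y})=\frac12$. For $x\in[0,X]$ we have $f_x=y(\cdot,x)$ up
to a phase independent of $t$.
\item Let $\vartheta(k)=\frac{2k^3}{3v}-kt$. For fixed $t$ and real $k\to+\infty$,
\[
y(t,k^2)\sim(2k)^{-1/2}k^{iM/2v}e^{i\vartheta(k)},\qquad \dot y(t,k^2)\sim-ik\,y(t,k^2).
\]
\item For $z\notin[0,X]$ we have $2v\,\partial_z\mathbf y=(\mathcal A-\frac i2g)\mathbf y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t<0$ and $\im z\ge0$ put $a=\sqrt{-vt}$, $\omega=\sqrt{z+a^2}$ and
$\Omega=\omega+M/(4a\omega)$. By \eqref{vac} and the last condition in \eqref{model},
$|f_x|^{-2}=2\sqrt{x+a^2}+o(1)$. Hence $R=a^2+M/(2a)+o(|t|^{-1})$ as $t\to-\infty$. It follows that
$z+R-\Omega^2=o(|t|^{-1})$, uniformly for $z$ in a compact set or in $[0,\infty)$. For such $z$ we
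also have $\im\Omega\ge0$ when $|t|$ is large. Let
\[
y_0=(2\Omega)^{-1/2}\exp\Big(\frac{2i}{3v}\omega^3+\frac{iM}{2v}\log(\omega+a)\Big);
\]
the exponent has $t$-derivative $-i\Omega$. The Volterra equation of the Liouville--Green
approximation gives a solution $y$, analytic for $\im z>0$ and continuous for $\im z\ge0$, with
\[
y=y_0(1+O(\delta)),\qquad \dot y=-i\omega y(1+O(\delta)),\qquad
\delta=\frac1{a|\omega|^{2}}+\int_{-\infty}^t\frac{o(|\tau|^{-1})}{|\omega(\tau)|}\,d\tau .
\]
For bounded $z$ we have $\delta=o(|t|^{-1/2})$. This gives the Wronskian in (1). If we write
$f_x=\alpha y+\beta\bar y$, then \eqref{vac} forces $\beta=0$, and so $|\alpha|=1$. For fixed large
negative $t$ we have $\delta\to0$ as $z\to+\infty$, which gives (2). This extends to every $t$,
because on a bounded time interval the term $Ru$ in \eqref{sch} has relative effect $O(1/k)$.

Let $\im z>0$. As $t\to-\infty$, $y$ and $\partial_zy$ decay like $e^{-c\sqrt{|t|}}$, while the
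solutions independent of $y$ grow. So the solution $2v\partial_zy-By+A\dot y$ is a constant
multiple of $y$. In the same limit, using Cauchy's estimate for the first relation,
\[
2v\,\partial_z\log y=2i\omega+o(1),\quad \dot y/y=-i\omega+o(1),\quad
A=2+\frac{g+o(1)}{2a},\quad B=o(1).
\]
The constant is therefore $-ig/2$. This is the first row of (3) for $\im z>0$, and the second row
is its $t$-derivative.

It remains to continue $y$ to the lower half-plane. By the theorem of M.~Riesz, the matrix
$\mathcal A-\frac i2g$ converges in $L^q_{\rm loc}(\R)$ from above and from below. The solutions of
the equation in (3) in either half-plane are thus continuous up to $\R$, where they solve the
equation with the corresponding boundary value. The two boundary values differ by $2\pi iw(x)$
times
\[
\begin{pmatrix}\re(\bar f_x\dot f_x)-\frac i2&-|f_x|^2\\[2pt]
|\dot f_x|^2&-\re(\bar f_x\dot f_x)-\frac i2\end{pmatrix}.
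\]
Since $\im(f_x\ov{\dot f_x})=\frac12$, this matrix annihilates $(f_x,\dot f_x)^T$, and hence
$\mathbf y(t,x)$. So $\mathbf y|_\R$ also solves the equation with the lower boundary value. By
uniqueness it is the boundary value of a solution in the lower half-plane, and Morera's theorem
shows that $\mathbf y$ is entire.
\end{proof}

\section{Reflection coefficient and vanishing lemma}\label{sec3}
For $k\notin(-\infty,0]$ we define the phase
\begin{equation}\label{theta}
\theta(k)=\frac{2k^3}{3v}-kt+\frac1{2v}\int\log(k+\sqrt x)\,d\mu(x).
\end{equation}
To this phase, and to the other phases used below, we associate the function
\begin{equation}\label{rhotheta}
\rho(k^2)=-ie^{-i\theta(k)-i\theta(-k)},\qquad 0<\arg k\le\tfrac\pi2 .
\end{equation}
For \eqref{theta} this is $\rho(z)=-i\exp\big(-\frac i{2v}\int\log(x-z)\,d\mu(x)\big)$. It does not
depend on $t$. It is continuous and bounded by $1$ in the closed upper half-plane, and
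\begin{equation}\label{modrho}
|\rho(x)|=1\quad(x\le0),\qquad |\rho(x)|^2=e^{-\pi W(x)/v}\quad(x>0).
\end{equation}

\begin{problem}\label{prob}
Given a phase $\theta$ and an angle $\varphi\in(0,\frac\pi6]$, find an entire function $u$ such
that, as $k\to\infty$,
\begin{align*}
u(k^2)&=(2k)^{-1/2}e^{i\theta(k)}\big(1+O(k^{-1})\big),&-\varphi&\le\arg k\le\tfrac\pi2,\\
(u^*+\rho u)(k^2)&=(2k)^{-1/2}e^{-i\theta(k)}\big(1+O(k^{-1})\big),&\varphi&\le\arg k\le\tfrac\pi2 .
\end{align*}
\end{problem}

\begin{lemma}\label{lemstokes}
For all $t$ and $\varphi$, the function $y(t,\cdot)$ solves Problem~\ref{prob} with the phase
\eqref{theta}. Moreover, if $\psi=y^*+\rho y$, then in the respective sectors
\begin{equation}\label{logder}
\dot y/y=-ik-\frac{iR}{2k}+O(k^{-2}),\qquad \dot\psi/\psi=ik+\frac{iR}{2k}+O(k^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and consider the traceless system
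\begin{equation}\label{zsys}
2v\,\partial_zU=\mathcal AU .
\end{equation}
It is analytic for $|z|>X$, and
\[
A=2-P_0/z+O(z^{-2}),\quad B=O(z^{-1}),\quad C=2z-vt+R+O(z^{-1}),\quad
\det\mathcal A=4z-4vt+O(z^{-1}).
\]
In the variable $k=\sqrt z$, after dividing the second component by $k$, it has an irregular
singular point of rank $3$ at infinity with distinct leading eigenvalues. The exponential factors
of its two formal solutions are $e^{\pm i\vartheta}$. These solutions are exchanged by $k\mapsto-k$
and have constant determinant, so their first components can be normalised as
$(2k)^{-1/2}e^{\pm i\vartheta}(1+O(k^{-1}))$. The ratio $m$ of the second component to the first
satisfies $2v\partial_zm=Am^2-2Bm+C$. Hence $m^2=-z-R+O(k^{-1})$, that is,
$m=\mp i(k+\frac R{2k})+O(k^{-2})$.

We use the classical theory of such singular points \cite{Was,FIKN}. In each sector
$\frac{j\pi}3<\arg k<\frac{(j+1)\pi}3$ there is exactly one solution $U_j$ asymptotic to the decaying
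formal solution. Its expansion holds in all closed subsectors of
$\frac{(j-1)\pi}3<\arg k<\frac{(j+2)\pi}3$, and $U_1=U_{-1}+s_0U_0$ for a constant $s_0$.

Let $\chi(z)=\exp\big(\frac i{4v}\int\log(z-x)\,d\mu\big)$. Then $2v\chi'=-\frac i2g\chi$,
$\chi^*=1/\chi$ and $\chi e^{i\vartheta}=e^{i\theta}(1+O(k^{-1}))$. By Lemma~\ref{lemy}(3),
$\mathbf y/\chi$ and $\chi\mathbf y^*$ solve \eqref{zsys}. By Lemma~\ref{lemy}(2) they equal $U_0$
and $U_{-1}$.

On the negative $z$-axis, approached from above, the system is real. By uniqueness, the vector
\[
e^{i\pi/4}U_1=e^{i\pi/4}\big(\chi\bar{\mathbf y}+s_0\mathbf y/\chi\big)
\]
is real there. Since $\mathbf y$ and $\bar{\mathbf y}$ are independent, this gives
$s_0=-i|\chi|^2$, and so $s_0/\chi^2=-i\bar\chi/\chi=\rho$ on that axis. Hence
$(\psi,\dot\psi)^T=U_1/\chi$ in the upper half-plane. All the assertions now follow from the
expansions of $U_0$ and $U_1$.
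\end{proof}

The next statement is a vanishing lemma of the kind proved by Zhou \cite{Zhou} for Schwarz symmetric
Riemann--Hilbert problems.

\begin{lemma}\label{vanish}
Let $\rho$ be analytic for $\im z>0$ and continuous for $\im z\ge0$, with $|\rho|\le1$ on $\R$ and
$|\rho|<1$ on $(0,\infty)$. If $u$ is entire and $u(u^*+\rho u)=O(|z|^{-3/2})$ for $\im z\ge0$, then
$u=0$.
\end{lemma}

\begin{proof}
By Cauchy's theorem, $0=\re\int_\R(|u|^2+\rho u^2)\,dx\ge\int_\R(1-|\rho|)|u|^2dx$. So $u$ vanishes
on $(0,\infty)$.
\end{proof}

\begin{theorem}\label{thmEU}
For every $v>0$ the system \eqref{model} has a vacuum solution on $\R$. It is unique up to
multiplication of each $f_x$ by a constant phase.
\end{theorem}

\begin{proof}
Existence near $t=-\infty$ is proved in Appendix~\ref{app}, and the extension to $\R$ was shown in
Section~\ref{sec2}. Fix $t$, and let $u$ be the difference of the functions $y(t,\cdot)$ of two
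vacuum solutions. Take $\varphi=\frac\pi6$ in Lemma~\ref{lemstokes}. For
$\frac\pi6\le\arg k\le\frac\pi2$ we get $u(u^*+\rho u)=O(k^{-3})$. For $0\le\arg k\le\frac\pi6$ the
function $e^{i\theta}$ is bounded, so $uu^*$ and $\rho u^2$ are both $O(k^{-3})$. By
Lemma~\ref{vanish}, $u=0$.
\end{proof}

We now show that $\rho$ is the reflection coefficient of \eqref{sch}. By \eqref{crude}, the
operator $-\partial_t^2-R$ is in the limit point case at $+\infty$. For real $z$,
Lemma~\ref{lemy}(1) gives
\begin{equation}\label{wr}
|\psi\dot y-\dot\psi y|=1,\qquad |\psi\ov{\dot y}-\dot\psi\bar y|=|\rho|,\qquad
\im(\bar\psi\dot\psi)=\tfrac12(1-|\rho|^2).
\end{equation}

\begin{lemma}\label{lemweyl}
For $\im z>0$ the solution $\psi$ is square integrable at $+\infty$. There is $t_0>0$ such that the
Weyl function $m(z)=\dot\psi(t_0,z)/\psi(t_0,z)$ is continuous for $\im z\ge0$, and is real and
increasing on $(-\infty,0]$.
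\end{lemma}

\begin{proof}
Let $u=\chi\psi$, so that $\mathbf u=U_1$. Along a horizontal line in the upper half-plane,
\eqref{zsys} gives
\[
2v\,\frac{\partial}{\partial\re z}\im(\bar u\dot u)=\bar{\mathbf u}^T(\im L)\,\mathbf u>0 .
\]
Since $U_1\to0$ as $\re z\to-\infty$, we get $\im(\bar\psi\dot\psi)>0$ for every $t$. The
$t$-derivative of this quantity is $-\im z\,|\psi|^2$, so $\psi$ is square integrable at $+\infty$.

Thus $\dot\psi(0,z)/\psi(0,z)$ is a Herglotz function. On $(-\infty,0)$ it is real and
meromorphic, hence increasing between its poles. By \eqref{logder} it has no poles near $-\infty$.
The vector $(\psi,\dot\psi)$ is continuous and nonzero at $z=0$, so the function has a limit in
$\R\cup\{\infty\}$ there, and its poles cannot accumulate at $0$. The Dirichlet operator on
$(0,\infty)$ therefore has finitely many negative eigenvalues. By Sturm's oscillation theorem,
$\psi(\cdot,0)$, which is a multiple of a real solution, has finitely many positive zeros. Take
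$t_0>0$ larger than all of them. Then $\psi(t_0,0)\ne0$ and the Dirichlet operator on $(t_0,\infty)$
is nonnegative, so $m$ has no pole in $(-\infty,0]$. Finally, $\psi(t_0,x)\neq0$ for $x>0$ by
\eqref{wr}.
\end{proof}

\section{Long time limit of the occupation numbers}\label{sec4}
This section is devoted to the following result.

\begin{theorem}\label{thmN}
Let $v>0$, let $\mu$ satisfy Assumption~\ref{ass}, and let $f$ be the vacuum solution. Then,
uniformly for $x$ in compact subsets of $(0,X]$,
\begin{equation}\label{limits}
\lim_{t\to+\infty}n_x(t)=\frac1{e^{\pi W(x)/v}-1},\qquad
\lim_{t\to+\infty}\frac1t\int_0^t|f_x(\tau)|^2d\tau=\frac1{2\sqrt x}\coth\frac{\pi W(x)}{2v}.
\end{equation}
Moreover $t^{-1}\int_0^tR\,d\tau\to0$.
\end{theorem}

No pointwise decay of $R$ is available, so we cannot appeal to ordinary scattering theory. The proof
has three steps:
\begin{itemize}
\item the time averages of $u^2$ are computed from the spectral measure;
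\item through \eqref{CD}, these averages give the bound $\E=o(t)$;
\item a second use of \eqref{CD} removes the time average.
\end{itemize}

\paragraph{Time averages.}
For $z=x>0$ we identify the real solutions of \eqref{sch} with their Cauchy data at $t_0$, and we
define the quadratic form
\[
H_x[u]=\frac{|\psi\dot u-\dot\psi u|^2}{\sqrt x\,(1-|\rho(x)|^2)} .
\]
It is continuous in $x$. By \eqref{wr} it is positive definite, and
\begin{equation}\label{detH}
\det H_x=\frac1{4x},\qquad
H_x[\re y]+H_x[\im y]=\frac1{2\sqrt x}\,\frac{1+|\rho(x)|^2}{1-|\rho(x)|^2}.
\end{equation}
The next lemma is an analogue of the theorem of M\'at\'e, Nevai and Totik on Christoffel functions
\cite{MNT}, and its proof uses the same kind of extremal problem.

\begin{lemma}\label{lemavg}
As $t\to+\infty$, the quadratic forms $u\mapsto t^{-1}\int_{t_0}^tu^2d\tau$ converge to $H_x$,
locally uniformly in $x>0$.
\end{lemma}

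\begin{proof}
By polarisation it suffices to treat the solutions $u(\tau,z)$ with $u(t_0)=1$, $\dot u(t_0)=h$,
where $h>m(0)$. The Weyl function for this boundary condition is $1/(h-m)$. By
Lemma~\ref{lemweyl} it is continuous up to $\R$ and real on $(-\infty,0]$. So the spectral measure
is absolutely continuous and is carried by $(0,\infty)$. For even functions of $k=\sqrt z$, the
corresponding norm is
\[
\|F\|^2=\frac1\pi\int_\R|F(k)|^2\sigma(k)\,dk,\qquad
\sigma(k)=\frac{|k|\im m(k^2)}{|h-m(k^2)|^2}=\frac1{2H_{k^2}[u]} .
\]
For large real $k$, $|\rho|$ is a constant less than $1$, so
$|\dot\psi-h\psi|\asymp|\dot y-hy|\asymp|k|^{1/2}$. Together with \eqref{modrho} and
Assumption~\ref{ass}, this shows that $\sigma$ is continuous and
$\min(1,|k|^{2n})\lesssim\sigma(k)\lesssim1$ for some integer $n$.

Let $\ell=t-t_0$. By Parseval's identity and the existence of transformation operators \cite{Mar},
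the map $\phi\mapsto\int_{t_0}^t\phi(\tau)u(\tau,k^2)d\tau$ is an isometry of $L^2(t_0,t)$ onto the
even functions in the Paley--Wiener space of type $\ell$, with the norm above. Hence, for $k_0>0$,
\[
\int_{t_0}^tu(\tau,k_0^2)^2d\tau=\sup_F\frac{|F(k_0)|^2}{\|F\|^2},
\]
where $F$ runs over that space. Put $\sinc k=k^{-1}\sin k$. The choice
$F=\sinc\ell(k-k_0)+\sinc\ell(k+k_0)$ shows that the supremum is at least
$(1+o(1))\,\ell/(2\sigma(k_0))$.

For the opposite bound fix $\epsilon>0$ and let $G(k)=(k/k_0)^n\sinc^{n+1}b(k-k_0)$. If $b$ is
large, then $\sigma(k_0)|G(k)|^2$ is at most $(1+\epsilon)\sigma(k)$ for $k>0$ and at most
$\epsilon\sigma(k)$ for $k<0$. The function $FG$ has type at most $\ell'=\ell+(n+1)b$, and
$|F|^2\sigma$ is even. Therefore
\[
|F(k_0)|^2\le\frac{\ell'}\pi\int_\R|FG|^2dk\le\frac{(1+2\epsilon)\ell'}{2\sigma(k_0)}\|F\|^2 .
\]
Both bounds are locally uniform in $k_0>0$.
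\end{proof}

\paragraph{Growth of the energy.}

\begin{lemma}\label{lemE}
$\E(t)=o(t)$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $Y(t,z)$ be the transfer matrix of \eqref{sch} from $t_0$ to $t$. For $x>X$, identity \eqref{CD}
and Lemma~\ref{lemavg} give $t^{-1}Y^TLY\to-2vH_x$. Since $\det Y=1$, \eqref{detH} yields
\begin{equation}\label{detlim}
t^{-2}\det L(x,t)\to v^2/x,\qquad x>X .
\end{equation}
From \eqref{ABC},
\[
\det L=2C+(2z-vt+R)\int\frac{|f_x|^2d\mu}{x-z}
+\iint\frac{\Delta(x,x')\,d\mu(x)\,d\mu(x')}{(x-z)(x'-z)},
\]
where
\[
2\Delta(x,x')=|f_x\dot f_{x'}|^2+|\dot f_xf_{x'}|^2
-2\re(\bar f_x\dot f_x)\re(\bar f_{x'}\dot f_{x'})\ge0 .
\]
By \eqref{crude}, the first two terms of $\det L$ are $O(t^2)$, locally uniformly off $[0,X]$.
Taking $z=X+1$ and using \eqref{detlim}, we find that $J:=\iint\Delta\,d\mu\,d\mu=O(t^2)$. Hence
$t^{-2}\det L$ is locally bounded off $[0,X]$, and by Vitali's theorem it converges to $v^2/z$
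there. Its Laurent coefficients at infinity converge as well. The coefficients of $z^{-1}$ and
$z^{-2}$ in $\det L$ are
\[
v^2t^2-2\E\qquad\text{and}\qquad J+(vt-R)P_1-2\int\big(x|\dot f_x|^2+x^2|f_x|^2\big)d\mu .
\]
The first gives $\E=o(t^2)$, and so $R=o(t)$. In the second, the integral is at most $X\E$ and
$J\ge0$. Hence $P_1=o(t)$.

We finish with a virial argument. Differentiating $R=P_0-vt$ twice gives
\begin{equation}\label{vir}
\tfrac12\ddot R=K-P_1-R^2-vtR .
\end{equation}
Since $\dot\E=-vR$, this can be written as
\begin{equation}\label{vir1}
t\dot\E=\tfrac12\ddot R-\E+2P_1+\tfrac32R^2 .
\end{equation}
By the Cauchy--Schwarz inequality $(\dot R+v)^2\le4P_0K$, and $P_0=vt+o(t)$. So
$\dot R^2/(2vt)\le2\E-R^2+o(\E+1)$. Multiplying \eqref{vir} by $R/(vt)=o(1)$, we get
\[
R^2=\frac{\dot R^2}{2vt}-\frac d{dt}\frac{R\dot R}{2vt}+o(\E+1),\qquad\text{hence}\qquad
R^2\le\E-\frac d{dt}\frac{R\dot R}{4vt}+o(\E+1).
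\]
Let $D=\frac12\dot R-\frac{3R\dot R}{8vt}=O(\sqrt{t(\E+1)})$ and
$\tilde\E=\E-D/t=\E+o(\E+1)$. Inserting the last inequality in \eqref{vir1} gives
\[
t\,\frac{d\tilde\E}{dt}\le\tfrac12\E+o(\E+t)\le\tfrac34\tilde\E+o(t).
\]
Thus the derivative of $t^{-3/4}\tilde\E$ is at most $o(t^{-3/4})$, and $\E=o(t)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thmN}.}
The second limit in \eqref{limits} follows from Lemma~\ref{lemavg}, \eqref{detH} and
\eqref{modrho}. The statement on $R$ follows from $\dot\E=-vR$ and Lemma~\ref{lemE}.

Fix a bounded open interval $I$ with closure in $(0,\infty)$, and fix $0<\epsilon<q-1$. For
$x\in I$ and large $t$ put $z=x+it^{-1-\epsilon}$. By H\"older's inequality,
\begin{equation}\label{holder}
\int\frac{d\mu(x')}{|x'-z|}\lesssim t^{(1+\epsilon)/q}=o(t).
\end{equation}
In particular $L(z,t_0)=o(t)$. The matrix $Y(\tau,x)^{-1}Y(\tau,z)$ solves a linear equation in
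$\tau$ whose coefficients are $z-x$ times quadratic expressions in the first row of $Y(\tau,x)$. By
Lemma~\ref{lemavg} and Gronwall's inequality, it differs from the identity by $O(t^{-\epsilon})$
for $t_0\le\tau\le t$. Integrating \eqref{CD} at the point $z$, we obtain, uniformly in $x\in I$,
\begin{equation}\label{key}
Y(t,x)^TL(z,t)\,Y(t,x)=-2vt\,\big(H_x+o(1)\big).
\end{equation}
The form $H_x$ is uniformly positive definite, and $Y(t,x)$ is real with determinant $1$. So
\eqref{key} implies $\|Y(t,x)\|^2\lesssim\|L(z,t)\|/t$.

Let $\delta(x)$ be the distance from $x$ to $\partial I$, and let
$S(t)=\sup_{x\in I}\delta(x)\|Y(t,x)\|^2<\infty$. We split the integrals in \eqref{ABC} into a near
part, $|x'-x|<\delta(x)/2$, and a far part. Since
$|f_{x'}|^2+|\dot f_{x'}|^2\lesssim\|Y(t,x')\|^2$, the near part is at most $o(t)S(t)/\delta(x)$ by
\eqref{holder}. The far part and the remaining terms are $O(t/\delta(x))$, because
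$P_0+K+|R|=O(t)$. Hence $S\lesssim1+o(1)S$, and $S$ is bounded.

Now let $x$ range over a compact subset of $I$. The near part is then $o(t)$. By Lemma~\ref{lemE},
$K+P_1=o(t)$ and $P_0=vt+o(t)$. So the measure $t^{-1}|f_{x'}|^2d\mu(x')$ concentrates at $x'=0$
with mass $v$, while $\int|f_{x'}\dot f_{x'}|\,d\mu\le\sqrt{P_0K}=o(t)$. It follows that
\[
t^{-1}L(z,t)\to-v\begin{pmatrix}1&0\\0&1/x\end{pmatrix}.
\]
Since $Y(t,x)$ is bounded, \eqref{key} becomes $u^2+\dot u^2/x\to2H_x[u]$ for every real solution
$u$. We apply this to $\re y$ and $\im y$ and use \eqref{detH}:
\[
2n_x(t)+1\to\frac{1+|\rho(x)|^2}{1-|\rho(x)|^2}.
\]
By \eqref{modrho} this is the first limit in \eqref{limits}.\hfill$\square$

\begin{remark}
Suppose that $W(|p|^2)\sim\gamma|p|^d$ as $p\to0$. Then the second limit in \eqref{limits} behaves
like $\frac v{\pi\gamma}|p|^{-d-1}$. This is the power law observed in \cite{MSS}, here with its
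amplitude. The final distribution has the momentum scale $v^{1/d}$ in every dimension, including
$d>3$, where the Kibble--Zurek scale of the Gaussian critical point is $v^{1/3}$.
\end{remark}

\section{The Kibble--Zurek scaling limit}\label{sec5}
In this section $\mu$ is fixed, $v\to0$, and
\begin{equation}\label{dim}
W(x)\sim\gamma x^{d/2}\quad\text{as }x\to0,\qquad\gamma>0,\quad1<d<3 .
\end{equation}
We put $T=(\pi\gamma/v)^{1/d}$. For $s\in\R$ we define the limiting phase
\begin{equation}\label{thetainf}
\theta_\infty(k)=\frac{k^d}{2\sin\pi d}-ks\quad(d\ne2),\qquad
\theta_\infty(k)=\frac{k^2\log k}{2\pi}-ks\quad(d=2).
\end{equation}

\begin{theorem}\label{thmKZ}
Let $\mu$ satisfy Assumption~\ref{ass} and \eqref{dim}. For every $s\in\R$ there is a unique entire
function $\mathsf y(s,\cdot)$ that solves Problem~\ref{prob} with the phase $\theta_\infty$ for all
small $\varphi$. There is a continuous real function $\mathsf R$ such that
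$\partial_s^2\mathsf y+(\zeta+\mathsf R(s))\mathsf y=0$. As $v\to0$, the vacuum solution satisfies
\[
\frac1T\,f_{\zeta/T^2}(t_c+Ts)\,\ov{f_{\zeta/T^2}(t_c+Ts')}\to
\mathsf y(s,\zeta)\,\ov{\mathsf y(s',\zeta)},\qquad T^2R(t_c+Ts)\to\mathsf R(s),
\]
uniformly for $(s,s',\zeta)$ in compact subsets of $\R^2\times[0,\infty)$. The limits depend only
on $d$.
\end{theorem}

To prove the theorem we rescale the phase, estimate its odd part along three rays, and pass to the
limit in a Riemann--Hilbert problem with the help of Lemma~\ref{vanish}.

\paragraph{Rescaling of the phase.}
Let $c_0,c_1$ be real. Problem~\ref{prob} keeps its form if $\theta$ is replaced by
$\theta-c_0-c_1k^2$ and $u(z)$ by $e^{-i(c_0+c_1z)}u(z)$. Therefore, with $t=t_c+Ts$, the function
\[
y_v(s,\zeta)=T^{-1/2}e^{-i(c_0+c_1\zeta)}\,y(t_c+Ts,\zeta/T^2)
\]
solves it for the phase $\theta_v(k)=\theta(k/T)-c_0-c_1k^2$. The relations \eqref{logder} hold for
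the $s$-derivatives, with $R_v(s)=T^2R(t_c+Ts)$ in place of $R$.

Let $\mu_v$ be the image of $\mu/v$ under $x\mapsto p=T\sqrt x$. By \eqref{dim},
$\mu_v([0,p])\to p^d/\pi$, and $\mu_v([0,p])\lesssim p^d$ uniformly in $v$. By the definition of
$t_c$, the function $\theta(k/T)$ equals
\[
\frac{2k^3}{3vT^3}-ks+\frac12\int\Big(\log\Big(1+\frac kp\Big)-\frac kp+\frac{k^2}{2(1+p^2)}\Big)
d\mu_v(p)
\]
up to a real combination of $1$ and $k^2$ that does not depend on $s$. Here $vT^3\to\infty$,
because $d<3$. The $p$-derivative of the integrand is $O(p^{-2})$ at $0$ and $O(p^{-4})$ at
infinity. After an integration by parts, dominated convergence shows that the last term converges.
Its limit is $o(k)$ at $k=0$, and has third derivative
\[
\frac d\pi\int_0^\infty\frac{p^{d-1}dp}{(k+p)^3}=\theta_\infty'''(k).
\]
So we can choose $c_0,c_1$, depending on $v$ but not on $s$, such that $\theta_v\to\theta_\infty$
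locally uniformly in $\C\setminus(-\infty,0]$.

The function $\rho$ associated with $\theta_\infty$ by \eqref{rhotheta} is continuous for
$\im\zeta\ge0$. Its modulus is $1$ for $\zeta\le0$ and $\exp(-\frac12\zeta^{d/2})$ for $\zeta>0$.
Hence Lemma~\ref{vanish} applies to it.

\paragraph{Sign of the odd part.}
For $\im k>0$ let $\Theta_v(k)=-i(\theta_v(k)-\theta_v(-k))$. An integration by parts in
\eqref{theta} gives
\[
\Theta_v(k)=2iks+\frac1v\,\Phi\Big(\frac kT\Big),\qquad
\Phi(k)=-ik^3\Big(\frac43+\int_0^\infty\frac{W(p^2)\,dp}{p^2(p^2-k^2)}\Big).
\]
The corresponding function for \eqref{thetainf} is
$\Theta_\infty(k)=2iks+(-ik)^d/(2\cos\frac{\pi d}2)$.

\begin{lemma}\label{lemsign}
For every sufficiently small $\varphi>0$ there is $c>0$ such that
\[
\re\Phi(k)\ge c|k|^d\ \text{ if }\tfrac\varphi2\le\arg k\le2\varphi,\qquad
\re\Phi(k)\le-c|k|^d\ \text{ if }|\arg k-\tfrac\pi2|\le\tfrac\pi{12}.
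\]
\end{lemma}

\begin{proof}
We have $W(p^2)\asymp\min(p^d,1)$. With $\alpha=\arg k$,
\[
\re\Phi(k)=\frac43|k|^3\sin3\alpha+|k|^3\int_0^\infty
\frac{p^2\sin3\alpha-|k|^2\sin\alpha}{|p^2-k^2|^2}\,\frac{W(p^2)}{p^2}\,dp .
\]
If $|\alpha-\frac\pi2|\le\frac\pi{12}$, all the terms are negative. Keeping only
$p\in[|k|,2|k|]$, we get $-\re\Phi\gtrsim|k|^3+\min(|k|^d,1)\gtrsim|k|^d$.

If $0<\alpha\le\frac\pi6$, then $\sin3\alpha\ge2\sin\alpha$, so the integrand is positive for
$p\ge\frac34|k|$. The range $p\in[|k|,(1+\alpha)|k|]$ contributes at least a constant times
$W(|k|^2)$. The range $p<\frac34|k|$ contributes $O(\alpha|k|\int_0^{|k|}W(p^2)p^{-2}dp)$. Hence
\[
\re\Phi(k)\ge c'\alpha|k|^3+c'\min(|k|^d,1)-c''\alpha\min(|k|^d,|k|),
\]
with $c',c''>0$ independent of $\alpha$. For $|k|^2\ge2c''/c'$ the last term is at most half of the
first. For the other $k$ it is at most half of the second, if $\alpha$ is small.
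\end{proof}

We fix such a $\varphi$, small enough that $e^{-\Theta_\infty}$ is also bounded for
$0\le\arg k\le\varphi$. This is possible because $\re\Theta_\infty(k)=\frac12k^d$ for $k>0$.

\paragraph{The Riemann--Hilbert problem.}
Let $\theta$ be one of the phases $\theta_v,\theta_\infty$, and let $\Theta$ be the corresponding
function above. To an entire function $u$ we associate
\[
Z(k)=(2k)^{1/2}\times\begin{cases}
e^{-i\theta(k)}u(k^2),&-\varphi<\arg k<\frac\pi2,\\[2pt]
e^{-i\theta(k)}u(k^2)+ie^{i\theta(-k)}u^*(k^2),&-\frac\pi2\le\arg k<-\varphi,
\end{cases}
\]
extended to the left half-plane by $Z(-\bar k)=\ov{Z(k)}$. On the negative imaginary axis $Z$ is
real. So $Z$ is analytic off the union $\Gamma$ of the three rays
$\arg k=\frac\pi2,\,-\varphi,\,\varphi-\pi$. Problem~\ref{prob} says exactly that $Z=1+O(k^{-1})$.
Directly from the definition,
\begin{align*}
Z_{\rm right}(k)-Z_{\rm left}(k)&=ie^{\Theta(k)}Z(-k),&\arg k&=\tfrac\pi2,\\
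Z_{\rm below}(k)-Z_{\rm above}(k)&=ie^{-\Theta(-k)}Z(-k),&\arg k&=-\varphi,
\end{align*}
and the jump on the third ray follows by symmetry. We orient $\Gamma$ outwards and write the jump as
$Z_+(k)-Z_-(k)=j(k)Z(-k)$. We have $|k/T|^d/v=|k|^d/(\pi\gamma)$ and
$\Theta(-\bar k)=\ov{\Theta(k)}$. So, by Lemma~\ref{lemsign}, $j$ is analytic in a fixed thin sector
around each ray, and there
\begin{equation}\label{jbound}
|j(k)|\lesssim e^{-c|k|^d},\qquad\text{uniformly in $v$ and in bounded $s$.}
\end{equation}
Suppose that $Z=Q+O(k^{-1})$ for a polynomial $Q$ of degree at most $1$. For $|k|>r>0$ and
$k\notin\Gamma$, Cauchy's formula gives
\begin{equation}\label{cauchy}
Z(k)=Q(k)+\frac1{2\pi i}\oint_{|p|=r}\frac{Z(p)\,dp}{k-p}
+\frac1{2\pi i}\int_{\Gamma\cap\{|p|>r\}}\frac{j(p)Z(-p)\,dp}{p-k}.
\end{equation}
In particular $Z$ has an asymptotic expansion in powers of $1/k$.

\begin{lemma}\label{lemconv}
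Let $v_n\to0$ and $s_n\to s$. Let $u_n$ be entire functions such that $Z_n=Q_n+O(k^{-1})$ for the
phases $\theta_{v_n}$ at $s_n$, where the $Q_n$ are polynomials of degree at most $1$ converging to
$Q$. No uniformity of the error term in $n$ is assumed. Then there is a unique entire $u$ such that
$Z=Q+O(k^{-1})$ for the phase $\theta_\infty$. The functions $u_n$ converge to $u$ locally
uniformly, and the coefficients of the expansion of $Z_n$ converge to those of $Z$.
\end{lemma}

\begin{proof}
We begin with uniqueness. The map $u\mapsto Z$ is linear over $\R$, and
\[
2k\,\big[u(u^*+\rho u)\big](k^2)=\begin{cases}
Z(k)Z(-k),&\varphi<\arg k<\frac\pi2,\\
Z(k)Z(-k)-ie^{-\Theta_\infty(k)}Z(k)^2,&0<\arg k<\varphi .
\end{cases}
\]
So $Z=O(k^{-1})$ implies $u=0$, by Lemma~\ref{vanish}.

Next we prove a bound that is uniform in $n$. Let $N_n=\|Q_n\|+\max_{|\zeta|\le4r^2}|u_n(\zeta)|$.
Since the phases converge, $|Z_n|\le c_rN_n$ for $r\le|k|\le2r$. Let $S_n$ be the supremum of
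$|Z_n(k)/k|$ over $k\in-\Gamma$, $|k|\ge2r$; it is finite. For $k\in-\Gamma$ the distance from $k$
to $\Gamma$ is comparable to $|k|$. Hence \eqref{cauchy} and \eqref{jbound} give
\[
S_n\le c_r'N_n+c'r^{-2}S_n\int_r^\infty pe^{-cp^d}dp,
\]
with $c'$ independent of $r$ and $n$. We fix $r$ so large that the last term is at most $S_n/2$.
Then $S_n\lesssim N_n$. By \eqref{cauchy} again, $|Z_n(k)|\lesssim N_n|k|$ for $|k|\ge r$ in thin
sectors around $-\Gamma$. The density $j(p)Z_n(-p)$ is thus analytic and exponentially small in
thin sectors around $\Gamma$, and each ray in \eqref{cauchy} can be rotated away from a given $k$.
We obtain
\begin{equation}\label{apriori}
|Z_n(k)-Q_n(k)|\lesssim N_n/|k|\qquad\text{for all }|k|\ge3r,
\end{equation}
uniformly in $n$.

By the definition of $Z_n$, this bounds $u_n/N_n$ on every large circle: first for
$-2\varphi\le\arg\zeta\le\pi$, and then on the remaining arc. So $u_n/N_n$ is a normal family.

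If $N_n\to\infty$ along a subsequence, a limit of $u_n/N_n$ is a nonzero entire function with
$Z=O(k^{-1})$ for the phase $\theta_\infty$. We have seen that this is impossible. Hence $N_n$ is
bounded. By \eqref{apriori}, every limit point $u$ of the sequence $u_n$ satisfies
$Z=Q+O(k^{-1})$, and by uniqueness the whole sequence converges. The coefficients converge by
dominated convergence in \eqref{cauchy}.
\end{proof}

\paragraph{Proof of Theorem~\ref{thmKZ}.}
Let $v_n\to0$ and $s_n\to s$. We apply Lemma~\ref{lemconv} to $u_n=y_{v_n}(s_n,\cdot)$, with
$Q_n=1$. This gives the existence and uniqueness of $\mathsf y(s,\cdot)$, and
$u_n\to\mathsf y(s,\cdot)$. The limit does not depend on $\varphi$, since the $u_n$ do not. The
coefficients $z_1,z_2$ in $Z_n=1+z_1/k+z_2/k^2+\dots$ converge too.

By \eqref{logder}, the function associated with $\partial_sy_{v_n}(s_n,\cdot)$ is
\[
\Big(-ik-\frac{iR_{v_n}(s_n)}{2k}+O(k^{-2})\Big)Z_n
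=-ik-iz_1-\frac ik\Big(z_2+\frac12R_{v_n}(s_n)\Big)+O(k^{-2}).
\]
Its polynomial part converges. A second application of Lemma~\ref{lemconv} shows that
$\partial_sy_{v_n}(s_n,\cdot)$ and $R_{v_n}(s_n)$ converge, to limits that depend only on $s$ and
$d$.

The sequences $v_n$ and $s_n$ were arbitrary. Therefore $y_v$, $\partial_sy_v$ and $R_v$ converge
locally uniformly, and we can pass to the limit in $\partial_s^2y_v+(\zeta+R_v)y_v=0$. Finally, for
$0\le\zeta\le T^2X$, Lemma~\ref{lemy}(1) shows that the rescaled two-point function in the theorem
equals $y_v(s,\zeta)\ov{y_v(s',\zeta)}$.\hfill$\square$

\begin{remark}
The restriction $1<d<3$ corresponds to the two critical dimensions of the model. For $d\le1$ the
time $t_c$ is infinite. For $d>3$ the Airy term $2k^3/(3vT^3)$ dominates the phase. We do not treat
the scaling limit for $d\ge3$, nor sweeps of finite duration.
\end{remark}

\appendix
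\section{Construction of the vacuum solution}\label{app}
Let $\omega=\sqrt{x-vt}$. We look for a solution with $\dot f_x/f_x=-i(\omega+\xi)$ and
$|f_x|^{-2}=2(\omega+\re\xi)$. Then \eqref{model} reduces to the Riccati equation
\begin{equation}\label{ric}
i\dot\xi+2\omega\xi=\mathcal N(\xi):=-i\dot\omega-\xi^2+\int\frac{d\mu}{2(\omega+\re\xi)}
\end{equation}
in $C([0,X])$. The imaginary part of \eqref{ric} makes the two prescriptions for $f_x$ compatible.

Say that a function has order $a$ if its $j$-th derivative in $t$ is $O(|t|^{a-j})$ in $C([0,X])$ as
$t\to-\infty$, for all $j\ge0$. Define $\xi_0=0$ and
$\xi_{n+1}=(\mathcal N(\xi_n)-i\dot\xi_n)/(2\omega)$. By induction, $\xi_n$ has order $-1$ and
$\xi_{n+1}-\xi_n$ has order $-1-\frac{3n}2$. So the residual
\[
e_n=i\dot\xi_n+2\omega\xi_n-\mathcal N(\xi_n)=2\omega(\xi_n-\xi_{n+1})
\]
is $O(|t|^{-(3n+1)/2})$. On the set $\|\xi-\xi_1\|\le|t|^{-1}$ the map $\mathcal N$ is Lipschitz
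with constant $b/|t|$, where $b$ does not depend on $n$. Choose $a>\max(2b,1)$, and then $n$ with
$3n-1>2a$. The function $\xi=\xi_n+\eta$ solves \eqref{ric} if
\[
\eta(t)=-i\int_{-\infty}^te^{2i\int_\tau^t\omega}\,
\big[\mathcal N(\xi_n+\eta)-\mathcal N(\xi_n)-e_n\big](\tau)\,d\tau .
\]
The exponential has modulus one. For $t_1$ sufficiently negative, the right-hand side is therefore a
contraction, with constant $b/a<\frac12$, of the unit ball for the norm
$\sup_{t\le t_1}|t|^a\|\eta(t)\|$. Its fixed point gives a solution with $\xi=O(|t|^{-1})$, and so
\eqref{vac} holds.

\end{document}
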